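\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{tikz}

\begin{document}

\title{Protection of floating qubits from capacitive decoherence without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A floating flux qubit relaxes through stray capacitance to its leads, and the known exact cancellations of this loss have to be arranged for each lead. We show that the cancellation can instead be built into the qubit, for all leads at once. The gap bridged by the junction is drawn out into a tapered slit that runs the whole way around the loop. In the thin-wire circuit model, a suitable taper makes the capacitive relaxation rate vanish for any number, position and termination of the leads, while the loop keeps its magnetic moment. For a circular loop of half-width $a$ with $m$ narrow slits, we prove in three-dimensional electrostatics that leads at distance $d$ or more have their loss suppressed by a factor $(a/d)^{2m}$, up to logarithms.
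\end{abstract}

\maketitle

\section{Introduction}

Superconducting processors place many qubits among many control and readout lines, and every line is a possible route for spontaneous emission. Steffen \emph{et al.}~\cite{Steffen} showed that letting a flux qubit float does not close this route. For a $50~\mu$m loop they estimated that stray capacitance to one bias lead limits $T_1$ to about $12$~ns, multiplied by a factor $\beta$ between 2 and 5 when the capacitance to ground is distributed. They also found that the loss disappears if the lead couples symmetrically about the junction. They left open how several qubits and all their wiring could be arranged to meet this condition.

Later work has supplied other cancellations. A floating qubit with two pads decouples from a lead when its capacitances form a balanced bridge, and the consequences for multiqubit circuits have been worked out \cite{Koch,Yanay,Zhao}. A port can be placed at a node of the qubit's field \cite{Sunada,Patel}, or given a transmission zero by a filter \cite{Reed,Escribano,Bakr}. Each of these imposes a condition on every line to be protected. Concentric electrodes need no such condition and strongly reduce the electric dipole moment \cite{Braumuller}, but they leave a near field on the scale of the qubit.

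Here we show that a flux qubit can be decoupled from all leads at once, with no symmetry and with no knowledge of where the leads are. The idea is to make every cross section of the wire electrically neutral. We prove that a planar layout with this property exists, and that the property is necessary as well as sufficient. The layout is fixed by the loop alone, so it can be applied independently to every qubit on a chip. Within the circuit model, this settles the question left open in Ref.~\cite{Steffen}.

Our arguments use classical circuit theory and electrostatics. We treat an RF SQUID, whose loop inductance may be geometric \cite{Peruzzo} or kinetic \cite{Peltonen}. As in Ref.~\cite{Steffen}, mutual inductance to the leads is regarded as a separate loss channel and is left out. The exact cancellation is derived in the thin-wire circuit model. We then drop the thin-wire electrostatics for a circular loop and bound what remains.

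\section{Circuit Modeling}

The golden-rule relaxation rate is proportional to the real part of the admittance $Y$ seen by the junction \cite{Esteve,Burkard}. At low temperature,
\begin{equation}
1/T_1=\mathrm{Re}\,Y(\omega)/\alpha C_\Sigma ,
\end{equation}
where $\omega$ is the qubit frequency, $C_\Sigma$ is the total capacitance, and $\alpha$ accounts for anharmonicity. A zero of $\mathrm{Re}\,Y$ removes the loss for any $\alpha$.

We first express $\beta$ in closed form, using reciprocity in the manner of Shockley \cite{Shockley}. A junction voltage $V$ puts the film at the potential $V(u+v)$. The profile $u$ is set by the inductance of the loop, and the constant $v$ by the neutrality of the film.

Ground the film and raise one lead to unit potential, with all other conductors at zero. This induces a charge density $-\sigma_c\le0$ on the film, of total $-C_c$. Exchanging the roles of the lead and the other conductors defines $\sigma_g$ and $C_g$. Let $\bar u_c$ and $\bar u_g$ be the averages of $u$ with weights $\sigma_c$ and $\sigma_g$.

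By reciprocity, the qubit induces the charge $-VC_c(\bar u_c+v)$ on the lead and $-VC_g(\bar u_g+v)$ on everything else. These sum to zero. Eliminating $v$, the charge on the lead is $-VC_{\rm eff}\Delta$, where
\begin{equation}
C_{\rm eff}=\frac{C_cC_g}{C_c+C_g},\qquad \Delta=\bar u_c-\bar u_g .
\end{equation}
For leads of impedance $Z_0$, and to lowest order in the stray admittances,
\begin{equation}
\frac1{T_1}=\sum_{\rm leads}\frac{Z_0(\omega C_{\rm eff})^2}{\alpha C_\Sigma}\,\Delta^2 .
\label{eq:rate}
\end{equation}
Thus $\beta=\Delta^{-2}$.

On an ordinary loop $u$ rises from 0 to 1. With a uniform ground, a lead at the midpoint has $\Delta=0$ and a lead next to the junction has $\beta=4$, in agreement with Ref.~\cite{Steffen}. For any distribution of the ground, a lead at one of the two junction terminals has $|\Delta|\ge1/2$. No ordinary loop can therefore guarantee more than $\beta=4$ in the ladder model.

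\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize]
\fill[gray!30] (0,0)--(0,2)--(7.6,2)--cycle;
\draw (0,0) rectangle (7.6,2);
\draw[very thick] (0,0)--(7.6,2);
\draw[dotted] (3.8,0)--(3.8,2);
\node[fill=white,draw,inner sep=1.5pt] at (3.8,1) {$\times$};
\node at (1.6,1.4) {carrier};
\node at (4.8,1.72) {guard $+$};
\node at (2.8,0.28) {guard $-$};
\node at (6.0,0.6) {carrier};
\end{tikzpicture}
\caption{The loop, unrolled; its left and right ends are joined. The slit (thick line) makes one full turn and is bridged by the junction ($\times$). Height represents the share of the electrostatic weight.}
\label{fig:layout}
\end{figure}

Now consider the layout of Fig.~\ref{fig:layout}. The slit starts at one edge of the wire and reaches the other edge after a full turn. The persistent current still makes one turn, along a path that we call the carrier. The rest of the metal forms two tapered dead ends, the guards. Each guard is attached to one junction terminal and runs beside the half of the carrier that has the opposite polarity.

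Divide the loop into $n$ segments $i=1,\dots,n$, bounded by cross sections $j=0,\dots,n$. Sections 0 and $n$ coincide at the junction. Let $x_j$ be the node flux of the carrier and $y_j^\pm$ those of the guards, so that
\begin{equation}
y_0^+=x_n,\qquad y_n^-=x_0 .
\end{equation}

For a thin wire the electrostatics within a cross section is two-dimensional. A charge placed on the section, with its strips at a common potential, divides in a ratio fixed by their shapes. Call the share of a guard its weight $p_j^\pm$. Distant conductors respond only to the total charge of the section. By reciprocity they couple only to
\begin{equation}
U_j=x_j+p_j^+(y_j^+-x_j)+p_j^-(y_j^--x_j).
\label{eq:U}
\end{equation}
At the junction we give the two terminals equal weight, so $U_0=(x_0+x_n)/2$.

The electric energy consists of the junction capacitance $C$, slit capacitances $c_j^\pm$ between guard and carrier ($1\le j\le n-1$), and a quadratic form in the $\dot U_j$ and the external voltages. We leave this last form, and the passive circuit behind it, completely arbitrary, and call the two together the \emph{environment}. It includes the capacitances to ground, to the leads, and between different parts of the loop.

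In segment $i$ the carrier has inductance $L_i>0$, a guard has inductance $L_i^\pm>0$, and their mutual inductance is $M_i^\pm$. It is convenient to continue each guard formally past its tip, with $p_j^\pm=c_j^\pm=0$ there. We assume that weights between 0 and $1/2$ can be realized, that the element values depend continuously on the weights, and that
\begin{gather}
0\le M_i^\pm\le L_i,\nonumber\\
\sum_iL_i\le\Lambda,\quad \sum_iL_i^\pm\le\Lambda,\quad \sum_jc_j^\pm\le C_s
\label{eq:hyp}
\end{gather}
for some constants $\Lambda$ and $C_s$. The first line says that an idle guard links no more flux than the strip carrying the current.

Mutual inductances between distant segments act on the total current of a segment. That current will be uniform in our solution, so they add a common term to $L_i$, $M_i^\pm$ and $L_i^\pm$, which we take to be included.

\section{Neutrality Considerations}

Our main result is the following. \emph{For any frequency $\omega$ with}
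\begin{equation}
3\omega^2\Lambda C_s\le1,
\label{eq:cond}
\end{equation}
\emph{there is a choice of weights, determined by the loop alone, for which $\mathrm{Re}\,Y(\omega)=0$ in every linear environment.} The condition is mild. For $\Lambda=0.3$~nH, $C_s=20$~fF and $\omega/2\pi=5$~GHz its left side is $0.018$.

To prove the result, remove the environment and drive the junction terminals at frequency $\omega$ with $x_0=0$ and $x_n=1$. Let $I_i$ and $G_i^\pm$ be the carrier and guard currents, directed from section $i$ to section $i-1$. No charge leaves any cross section, so the total current $I$ is the same in every segment. The circuit equations are
\begin{align}
G_i^+&=\omega^2\sum_{j\ge i}c_j^+(y_j^+-x_j),\nonumber\\
G_i^-&=\omega^2\sum_{j<i}c_j^-(x_j-y_j^-),\label{eq:G}\\
I_i&=I-G_i^+-G_i^-,\label{eq:I}\\
x_i-x_{i-1}&=L_iI_i+M_i^+G_i^++M_i^-G_i^-,\label{eq:x}\\
y_i^\pm-y_{i-1}^\pm&=M_i^\pm I_i+L_i^\pm G_i^\pm .\label{eq:y}
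\end{align}
We seek weights for which every $U_j$ equals $1/2$. The weights determine the element values, which determine the fluxes, which in turn dictate the weights. This is a fixed-point problem.

Let $X$ be the compact convex set of flux vectors with
\begin{gather}
0=x_0\le x_1\le\dots\le x_n=1,\nonumber\\
1\le y_j^+\le3,\qquad -2\le y_j^-\le0 .
\end{gather}
To a point of $X$ assign the weights
\begin{equation}
p_j^+=\frac{\max(\frac12-x_j,0)}{y_j^+-x_j},\quad
p_j^-=\frac{\max(x_j-\frac12,0)}{x_j-y_j^-},
\label{eq:p}
\end{equation}
taken as zero when the numerator vanishes. Whenever a numerator is nonzero its denominator exceeds $1/2$. The weights are therefore continuous on $X$. They lie in $[0,1/2]$ and give $U_j=1/2$. Because $x_j$ is monotone, each guard occupies an unbroken run of sections starting at the junction, and the two runs do not overlap. The weights thus describe a layout of the form in Fig.~\ref{fig:layout}.

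Using the element values of this layout, compute $G_i^\pm$ from Eq.~(\ref{eq:G}). Choose $I$ so that the right sides of Eq.~(\ref{eq:x}) sum to one. Then compute new fluxes from Eqs.~(\ref{eq:I})--(\ref{eq:y}), starting from $x_0=0$, $y_0^+=1$ and $y_n^-=0$. This defines a continuous map on $X$, and we now check that its image lies in $X$.

By Eqs.~(\ref{eq:hyp}) and (\ref{eq:cond}),
\begin{equation}
0\le G_i^\pm\le3\omega^2C_s\le1/\Lambda .
\end{equation}
At most one of $G_i^+$ and $G_i^-$ is nonzero, since the guards do not overlap. The equation for $I$ reads
\begin{equation}
I\sum_iL_i=1+\sum_{i,\pm}(L_i-M_i^\pm)G_i^\pm\ge1 ,
\end{equation}
so $I\ge1/\Lambda$ and every $I_i\ge0$. All increments in Eqs.~(\ref{eq:x}) and (\ref{eq:y}) are then nonnegative. The new $x_j$ rise monotonically from 0 to 1, and $\sum_iL_iI_i\le1$. The total rise of either $y^\pm$ is at most
\begin{equation}
\sum_iL_iI_i+\Lambda\max_iG_i^\pm\le2 .
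\end{equation}
The new fluxes therefore lie in $X$. Brouwer's theorem, that a continuous map of a compact convex subset of Euclidean space into itself has a fixed point, gives a layout and a solution of Eqs.~(\ref{eq:G})--(\ref{eq:y}) with all $U_j=1/2$.

Subtract $1/2$ from every node flux. This changes no current and makes all $U_j=0$. Now restore the environment, leaving it at rest. It is not driven, and it draws no current from the loop, so the same fluxes solve the complete circuit. The current supplied at the junction is the real number $I-G_1^+-G_n^--\omega^2C$, while the voltage is $i\omega$. Hence $Y(\omega)$ is purely imaginary, as claimed.

\emph{Uniformity of $U_j$ is also necessary for protection in every environment.} To see this, connect each section through a capacitor to its own grounded resistor. The dissipation is a sum of nonnegative terms, and it vanishes only if every $U_j=0$. In that case no current leaves the loop. The fluxes then solve the equations of the isolated loop, with $U_j$ uniform.

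A stronger statement holds if the qubit's own capacitance is lumped at the junction, as in the ladder model of Ref.~\cite{Steffen}. \emph{When $c_j^\pm=0$, a single layout decouples the nonlinear junction exactly, at all frequencies and any flux bias.}

In this case $G_i^\pm=0$ and the fixed-point problem does not involve $\omega$. Let $e$ be the solution after subtraction of $1/2$. Write an arbitrary flux vector as $\Phi e+\chi$, where $\Phi$ is the flux across the junction and $\chi$ has none. Since $U_j(e)=0$, the environment couples only to $\chi$.

The magnetic energy has no cross term either. Its gradient at $e$ is the vector of injected currents, which is $\pm1/L$ at the two junction terminals and zero elsewhere, with $L=\sum_iL_i$. This vector is orthogonal to every $\chi$. With a static bias $\Phi_x$, the Lagrangian is therefore
\begin{equation}
\mathcal L=\frac{C\dot\Phi^2}{2}-\frac{\Phi^2}{2L}+E_J\cos\frac{2\pi(\Phi+\Phi_x)}{\Phi_0}+\mathcal L_{\rm rest},
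\label{eq:split}
\end{equation}
where $\mathcal L_{\rm rest}$ does not contain $\Phi$.

This argument does not require the environment to be linear. It can be applied to any number of loops simultaneously, and it removes their capacitive coupling to one another as well as to the leads.

The taper is explicit in simple cases. Suppose $c_j^\pm=0$, all $L_i$ are equal, and $M_i^\pm=\kappa L_i$. At the fraction $x\le1/2$ of the way around the loop we have $y^+=1+\kappa x$, and so
\begin{equation}
p^+(x)=\frac{\frac12-x}{1-(1-\kappa)x},\qquad p^-(1-x)=p^+(x).
\end{equation}
For tight magnetic coupling, $\kappa=1$, this is the straight slit of Fig.~\ref{fig:layout}.

\section{Finite Width Considerations}

A real lead can resolve the separate strips to some extent. We now bound this effect without using Eq.~(\ref{eq:U}), and show that additional slits reduce it to any chosen order.

Let the film be the annulus $|r-R|\le a$, lying in the plane interface $z=0$ between two dielectrics. For now the slits have negligible width. Nothing else comes within a distance $d\le R/2$ of the circle $r=R$. Beyond that distance, conductors and dielectrics are arbitrary.

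Let $\varphi$ be the azimuth, and write $r=R+a\cos\theta$ on the film. Define
\begin{equation}
u_j(\varphi)=\langle u\cos j\theta\rangle,\qquad \eta_j=(a/d)^j\ln^{j+1}(d/a),
\end{equation}
where the brackets denote an average over $\theta$. The equilibrium charge of a thin strip is uniform in $\theta$, so $u_0$ is the quantity $U$ of Eq.~(\ref{eq:U}).

\emph{If $|u|\le3$ and $a/d$ is below a fixed numerical constant, then for every lead and every $m\ge1$,}
\begin{equation}
|\Delta|\le \mathrm{osc}\,u_0+K_m\Big(\eta_m+\sum_{j=1}^{m-1}\eta_j\max_\varphi|u_j|\Big).
\label{eq:bound}
\end{equation}
Here $\mathrm{osc}\,u_0=\max u_0-\min u_0$, and $K_m$ depends only on $m$.

To use this bound, let $P$ be the weight required of the conductor at the higher potential in a given section. Let that conductor occupy the set
\begin{equation}
\cos m\theta>\cos\pi P .
\label{eq:pattern}
\end{equation}
This pattern has $m$ slits, and it has weight $P$. It also has period $2\pi/m$ in $\theta$, so $u_1=\dots=u_{m-1}=0$. With a taper that makes $u_0$ constant, Eq.~(\ref{eq:bound}) gives
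\begin{equation}
\beta\ge K_m^{-2}\,\frac{(d/a)^{2m}}{\ln^{2m+2}(d/a)}
\label{eq:beta}
\end{equation}
for all leads at once.

The case $m=1$ is Fig.~\ref{fig:layout}. For $m=2$ a tongue lies inside a fork, whose two prongs are joined by a strap at the junction. For larger $m$, strips belonging to the same conductor must be held at a common potential by crossovers, whose capacitance we neglect.

We now prove Eq.~(\ref{eq:bound}). Both $\sigma_c$ and $\sigma_g$ are induced by a potential $h\ge0$ that vanishes on the film. We will show that, in every cross section, the $\theta$ harmonics of order $m$ and above make up a relative part $O(\eta_m)$ of the induced charge. Below, $K$ denotes constants that depend only on $m$ and on the number of derivatives taken.

First replace $h(z)$ by
\begin{equation}
\frac{\epsilon_1h(|z|)+\epsilon_2h(-|z|)}{\epsilon_1+\epsilon_2},
\end{equation}
where $\epsilon_1$ and $\epsilon_2$ are the permittivities above and below the interface. The new function is even, nonnegative, and harmonic off the film. In a medium of the mean permittivity it induces the same charge.

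Define the operator $\mathcal D=-(d/R)^2(\partial_\varphi^2+\frac14)$. Each point at distance $d/2$ from the central circle is the center of a ball of radius $d/4$ in which $h$ is nonnegative and harmonic. Poisson's formula bounds each derivative of order $\nu$ at such a point by $Kh/d^\nu$. On this surface we therefore have
\begin{equation}
|\mathcal D^lh|\le K_lh ,\qquad l=0,1,2,\dots
\label{eq:harnack}
\end{equation}
Rotations about the axis preserve the film, so the functions $K_lh\pm\mathcal D^lh$ are harmonic and vanish on it. The maximum principle then extends Eq.~(\ref{eq:harnack}) to the whole inner tube. (To avoid differentiating at the film edges, apply this argument to difference quotients in $\varphi$.)

Put $H=\sqrt r\,h$ and introduce elliptic coordinates by $r-R+iz=a\cosh(\xi+i\theta)$. The film is at $\xi=0$. Laplace's equation becomes
\begin{gather}
(\partial_\xi^2+\partial_\theta^2)\,\mathcal D^lH=q\,\mathcal D^{l+1}H,\label{eq:pde}\\
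q=\Big(\frac{aR}{dr}\Big)^2(\sinh^2\xi+\sin^2\theta).\nonumber
\end{gather}
From now on we fix $\varphi$ and work in $0\le\xi\le\Xi$, where $a\cosh\Xi=\gamma d$. The numerical constant $\gamma\le1/4$ is chosen so that $2K_1\gamma^2\le1$, with $K_1$ from Eq.~(\ref{eq:harnack}). We take $a/d$ small enough that $\Xi\ge1$. A subscript $j$ denotes the $j$th Fourier coefficient in $\theta$, and we write $s=H_0'(0)$.

Since $(R/r)^2\le2$, averaging Eq.~(\ref{eq:pde}) over $\theta$ gives $H_0''\le H_0\cosh^2\xi/\cosh^2\Xi$. Let $A=\max(H_0/\xi)$. Integrating twice,
\begin{equation}
A\le s+A\,\frac{\sinh^2\Xi+\Xi^2}{4\cosh^2\Xi}\le s+\frac A2 .
\end{equation}
Hence $H_0\le2s\xi$. Positivity of $H$ and Eq.~(\ref{eq:harnack}) now give
\begin{equation}
|(\mathcal D^lH)_j|\le Ks\,\Xi\quad\text{for all }j .
\label{eq:base}
\end{equation}

Let $\lambda=e^{\xi-\Xi}$. Expand $(R/r)^2$ in powers of $(a/R)\cosh\xi\cos\theta$, whose amplitude is at most $\lambda/4$. The remaining factor of $q$ has only the harmonics $0$ and $\pm2$, each of size at most $K\lambda^2$. It follows that
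\begin{equation}
|q_k|\le K\,2^{-|k|}\lambda^{\max(|k|,1)} .
\label{eq:q}
\end{equation}

We claim that for all $l$ and all $m\ge0$,
\begin{equation}
|(\mathcal D^lH)_j|\le Ks\,\Xi^{m+1}\lambda^m\qquad(|j|\ge m).
\label{eq:ind}
\end{equation}
The case $m=0$ is Eq.~(\ref{eq:base}). Assume the claim at all orders below $m$, and let $|j|\ge m$. The function $f=(\mathcal D^lH)_j$ obeys $f''-j^2f=F_j$ with $f(0)=0$, where
\begin{equation}
F_j=\sum_kq_k(\mathcal D^{l+1}H)_{j-k}.
\end{equation}
In the $k$th term put $\nu=\max(|k|,1)$ and apply Eq.~(\ref{eq:ind}) at order $\max(m-\nu,0)$. Together with Eq.~(\ref{eq:q}) this gives
\begin{equation}
|F_j|\le Ks\,\Xi^m\lambda^m .
\label{eq:F}
\end{equation}
The Dirichlet Green function is bounded by $e^{-|j||\xi-t|}/2|j|$, so
\begin{equation}
|f(\xi)|\le|f(\Xi)|\lambda^{|j|}+\int_0^\Xi\frac{e^{-|j||\xi-t|}}{2|j|}\,|F_j(t)|\,dt .
\end{equation}
By Eq.~(\ref{eq:base}) the first term is at most $Ks\Xi\lambda^m$. By Eq.~(\ref{eq:F}) the second is at most $Ks\Xi^{m+1}\lambda^m$. This proves the claim.

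Take $l=0$ and $j\ge m\ge1$. The derivative on the film is
\begin{equation}
H_j'(0)=\frac{jH_j(\Xi)}{\sinh j\Xi}-\int_0^\Xi\frac{\sinh j(\Xi-t)}{\sinh j\Xi}\,F_j(t)\,dt .
\label{eq:deriv}
\end{equation}
The kernel is at most $e^{-jt}$. Equations~(\ref{eq:base}) and (\ref{eq:F}) therefore give
\begin{equation}
|H_j'(0)|\le\frac{Ks\,\Xi^{m+1}e^{-m\Xi}}{j-m+1}\le\frac{Ks\,\eta_m}{j-m+1}.
\end{equation}
Thus the harmonics of $\partial_\xi H$ of order $m$ and above have root-mean-square size at most $Ks\eta_m$. The case $m=1$ also bounds the whole function by $Ks$ in this norm.

The charge per unit $\theta$ and $\varphi$ is proportional to $\sqrt{r/R}\,\partial_\xi H$. The $k$th harmonic of $\sqrt{r/R}$ is at most $2(a/R)^{|k|}$. It can raise a harmonic by only $|k|$ orders, so the same bound $Ks\eta_m$ holds for the product. By positivity, the mean of the product is at least $s\sqrt{1-a/R}$.

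Parseval's identity and the Cauchy--Schwarz inequality now show that the charge-weighted average of $u$ in this section differs from $u_0(\varphi)$ by at most $K(\eta_m+\sum_{j=1}^{m-1}\eta_j|u_j|)$. Both $\bar u_c$ and $\bar u_g$ are averages of such values over $\varphi$ with nonnegative weights. Equation~(\ref{eq:bound}) follows.

The size of the constants is best judged from a straight wire in a longitudinally uniform environment. There $F_j=0$, and we may take $\cosh\Xi=d/a$. Since $|H_j|\le H_0=s\xi$, Eq.~(\ref{eq:deriv}) gives $|H_j'(0)|/s\le j\Xi/\sinh j\Xi$. If the potential step across the slits is at most one, as it is for the static taper, the pattern (\ref{eq:pattern}) has $|u_{ml}|\le1/\pi l$. Hence
\begin{equation}
|\Delta|\le\frac4\pi\sum_{l\ge1}\frac{m\Xi}{\sinh ml\Xi}.
\end{equation}
A wire $1~\mu$m wide with $12.5~\mu$m of clearance has $d=25a$. This gives $\beta\ge24$ for one slit and $\beta\ge1.5\times10^4$ for two. As a guide only, the latter would turn the $12$~ns of Ref.~\cite{Steffen} into about $0.18$~ms at the same $C_{\rm eff}$.

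For the straight wire, no fixed cross section with $m$ slits achieves a higher power of $a/d$. A profile with nonzero steps $J_1,\dots,J_m$ at distinct angles $\theta_k\in(0,\pi)$ has
\begin{equation}
u_j=\frac1{\pi j}\sum_kJ_k\sin j\theta_k .
\end{equation}
The ratio $\sin j\theta/\sin\theta$ is a polynomial of degree $j-1$ in $\cos\theta$. The matrix $\sin j\theta_k$ is therefore nonsingular, and $u_j\ne0$ for some $1\le j\le m$. Interleave a lead finely with ground on the ellipse $\xi=\Xi$, so that it imposes the potential $(1+\cos j\theta)/2$. Then $\Delta=2u_j\,j\Xi/\sinh j\Xi$, which is of order $(a/d)^j\ln(d/a)$.

\section{Other Strategies}

The ingredients of our layout have relatives in radio engineering, and these are the closest precedents known to us. Baum distributed the signal inputs of a field probe among several positions around its loop \cite{Baum}. Qin \emph{et al.} reduced the electric field of a power-transfer coil by repeating series capacitors along its trace \cite{Qin}. A winding driven in antiphase is used to cancel common-mode currents in power converters \cite{Cochrane}, and tapered electrodes are used to divide charge in proportion to position in particle detectors \cite{Martin}.

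Series capacitors would interrupt the persistent current of a flux qubit. The tapered slit spreads the junction voltage around the loop while keeping a single junction and a closed superconducting path. What we add to these precedents is that layout, the proof that its taper can always be made self-consistent under Eqs.~(\ref{eq:hyp}) and (\ref{eq:cond}), and the bound (\ref{eq:bound}).

Among qubit designs, the toroidal qubit \cite{Zagoskin} is complementary to ours, since it removes the external magnetic field. Here the guards carry no direct current and the carrier encloses essentially the original area. Flux bias and inductive coupling therefore remain available. Filters and grounded bias lines \cite{Steffen,Reed,Escribano} reduce the effective $Z_0$ in Eq.~(\ref{eq:rate}), and shields reduce $C_{\rm eff}$. The taper acts on the remaining factor $\Delta^2$ and can be combined with either.

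\section{Discussion}

The separation in Eq.~(\ref{eq:split}) removes capacitive dephasing along with relaxation. With distributed slit capacitance, we have shown exact cancellation only at the design frequency. Loss through mutual inductance, flux noise and quasiparticles are not addressed. The slit also adds capacitance and exposed edges, and so increases surface dielectric loss \cite{Wang}. Whether the total $T_1$ of a particular device improves will depend on this tradeoff. We have performed no simulations or measurements.

The cancellation is only as accurate as the taper. An error of at most $\delta$ in $u_0$ contributes at most $2\delta$ to Eq.~(\ref{eq:bound}), so a one percent error would by itself still allow $\beta\ge2500$. Lithographic errors, the finite width of the guard tips and errors in the inductances all enter through the low harmonics in that bound. They are likely to dominate beyond two slits. Our three-dimensional proof covers circular loops with narrow slits and takes the profile $u$ from the inductive circuit. For other shapes, and for wide slits, the result rests on the thin-wire model.

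In summary, capacitive relaxation of a floating flux qubit can be cancelled without any symmetry of its wiring. In the circuit model, neutrality of every cross section is necessary and sufficient for protection against all environments, and a tapered slit achieves it. For a circular wire of finite width, the residual loss can be suppressed by any chosen power of the ratio of width to clearance. The requirement on a multiqubit layout is then only that the leads keep their distance.

\end{document}
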